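\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\REnd}{\operatorname{REnd}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Wild automorphisms and Drinfeld doubles]{Wild automorphisms and the cohomology of Drinfeld doubles}
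\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known proof that the Drinfeld double of an arbitrary finite group scheme $\Sigma$ has finitely generated cohomology rests on an equivariant formality lemma, applied to an embedding of $\Sigma$ in a smooth group. We show that this lemma is false in every characteristic $p>0$. For $\Sigma=(SL_p)_r\rtimes C_p$ it fails for all embeddings. We also construct a Drinfeld double for which a cohomology class predicted by the lemma does not exist, and for which no equivariant smooth deformation has a formal algebra of cohomology operators. Finite generation for general doubles, and for the quasi-split abelian extensions that were reduced to them, therefore needs a new argument.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Doubles, abelian extensions and cohomology}
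We work over an algebraically closed field $\ku$ of characteristic $p>0$. A finite-dimensional Hopf algebra $H$ has \emph{finitely generated cohomology} (fgc) if $\Ext^*_H(\ku,\ku)$ is a finitely generated algebra over which $\Ext^*_H(\ku,M)$ is a finitely generated module, for every finite-dimensional $M$. Etingof and Ostrik conjectured that this always holds \cite{EO}. The cocommutative case is the theorem of Friedlander and Suslin \cite{FS}.

The Drinfeld double of the bosonized restricted Jordan plane is an abelian extension, both for odd $p$ \cite{AP} and for $p=2$ \cite{ABDF}; see \cite{ABDFMP} for the Laistrygonian algebras. This suggests a way to prove the conjecture for many pointed Hopf algebras. Andruskiewitsch and Natale showed that a quasi-split abelian extension is Morita equivalent to a cocommutative Hopf algebra, and deduced that it and its double have fgc \cite[Theorem 3.6]{AN}. The deduction goes through the doubles
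\[D(\Sigma)=\cO(\Sigma)\rtimes \ku\Sigma\]
of finite group schemes $\Sigma$. Friedlander and Negron proved that $D(\Sigma)$ has fgc when $\Sigma$ is a Frobenius kernel \cite{FN}. The case of an arbitrary $\Sigma$ is the main theorem of Negron's paper \cite{N}.

\subsection{Deformation classes and formality}
We recall the method of \cite{N}. Embed $\Sigma$ in a smooth affine group $G$. Let $Z$ be the completed local ring of $G/\Sigma$ at the base point, with maximal ideal $\mm$, and put $V=\mm/\mm^2$. The group scheme $\Sigma$ acts on $Z$ by translation. The flat map $G\to G/\Sigma$ deforms $\cO(\Sigma)$ and provides an algebra map
\[A_Z:=S(V^*)\longrightarrow \Ext^*_{\cO(\Sigma)}(\ku,\ku),\]
where $V^*$ has degree $2$. To pass from $\cO(\Sigma)$ to $D(\Sigma)$ one uses the following assertion, which is \cite[Lemma 3.1]{N}.

\begin{itemize}
\item[(F)] For every action of a group scheme on a power series ring $Z$ preserving $\mm$, there is an equivariant commutative dg $Z$-algebra $\cK$, finite and flat over $Z$, with equivariant quasi-isomorphisms $\cK\to\ku$ and $\ku\ot_Z\cK\to\Lambda(V)$.
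\end{itemize}

From (F) it is deduced that the algebra of operators $\cR=\REnd_{\cK\ot_Z\cK}(\cK)$, whose cohomology is $A_Z$, is equivariantly formal \cite[Lemma 5.2]{N}. One then gets a map $H^*(\Sigma,A_Z)\to\Ext^*_{D(\Sigma)}(\ku,\ku)$, and fgc follows from \cite{TvdK}. In particular the method asserts:

\begin{itemize}
\item[(L)] The image in $\Ext^*_{\cO(\Sigma)}(\ku,\ku)$ of any $\Sigma$-invariant element of $A_Z$ is the restriction of a class in $\Ext^*_{D(\Sigma)}(\ku,\ku)$.
\end{itemize}

Both assertions are false, for every $p$. Our first result shows that (F) cannot be saved by a careful choice of $G$.

\begin{maintheorem}\label{main:formal}
Let $r\geq 1$ and $\Sigma=(SL_p)_r\rtimes C_p$, where a generator of $C_p$ acts by conjugation by the cyclic permutation matrix. For every closed embedding of $\Sigma$ in a smooth affine group $G$, the complex $\ku\ot^{\mathbf L}_Z\ku$ is not formal as a complex of $C_p$-modules. Hence {\rm(F)} fails for all these embeddings.
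\end{maintheorem}

The second result shows that the failure is visible in the cohomology of a double, and that it persists for deformations that do not come from groups.

\begin{maintheorem}\label{main:class}
There is a smooth connected unipotent group $U$ of dimension $p^2-1$, with an automorphism of order $p$, such that $\Sigma=U_2\rtimes C_p$ has the following properties.
\begin{enumerate}
\item[(i)] Assertion {\rm(L)} fails for $G=U\rtimes C_p$: some $\Sigma$-invariant element of $A_Z$ of degree $2p$ does not come from $\Ext^{2p}_{D(\Sigma)}(\ku,\ku)$.
\item[(ii)] Let $Q$ be any $\Sigma$-equivariant deformation of $\cO(\Sigma)$ over a power series ring, with $Q$ of finite global dimension. Then its algebra of operators $\cR$ is not equivariantly formal.
\end{enumerate}
\end{maintheorem}

For $p=2$, the group $U$ is the Heisenberg group with its graph automorphism, and $\Sigma$ has order $2^7$.

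\medbreak
These results fall short of the question behind them. We neither prove nor disprove that every $D(\Sigma)$ has fgc, and our examples are compatible with the conjecture of \cite{EO}: we obstruct a class, not all of its powers. What we show is that the main theorem of \cite{N}, and with it \cite[Theorem 3.6]{AN} in its full generality, cannot be proved in the way proposed. The results of \cite{FN} are not affected; see Remark \ref{rem:safe}.

The complex $\ku\ot^{\mathbf L}_Z\ku$ is a derived self-intersection. Formality of such intersections was studied by Arinkin and C\u ald\u araru \cite{AC}. It is also the fibre at a point of the Hochschild complex, so our obstruction is a pointwise, equivariant relative of the failure of the Hochschild--Kostant--Rosenberg decomposition found by Antieau, Bhatt and Mathew \cite{ABM}; see also \cite{Mu}. We compare $S^p$ with $\Lambda^p$ through a complex whose middle terms are projective. This device is classical, and a related one is used by Petrov \cite{P}.

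In Section \ref{sec:obstruction} we show that formality forces certain equivariant jets to extend. Section \ref{sec:embeddings} shows that an obstructed jet passes from one embedding to all others, and proves Theorem \ref{main:formal}. Section \ref{sec:class}, which is independent of the previous two, contains the construction of $U$ and the proof of Theorem \ref{main:class}.

\subsection{Notations and conventions}
Unadorned tensor products are over $\ku$. We write $C_p=\langle\sigma\rangle$ for the cyclic group of order $p$, and $G_r$ for the $r$-th Frobenius kernel of $G$. The numbering of \cite{N} is that of its arXiv version.

Let $F$ be a finite group scheme. A complex of $F$-modules is \emph{formal} if it is isomorphic in the derived category to its homology with zero differential. It is \emph{perfect} if it is isomorphic there to a bounded complex of finite-dimensional projective modules. By \cite{Ri}, the quotient of the bounded derived category of finite-dimensional $F$-modules by the perfect complexes is the stable category, in which $\Hom(M,N[1])=\Ext^1_F(M,N)$. The tensor product of a projective module with any module is projective.

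For an augmented algebra, or non-negatively graded chain algebra, $A$ with augmentation ideal $A^+$, we denote by
\[B(A)=\bigoplus_{j\geq0}(A^+[1])^{\ot j}\]
the reduced bar complex, and by $B^+(A)$ its direct summand with $j\geq1$. The functor $B$ preserves quasi-isomorphisms and the homology of $B(A)$ is $\Tor^A(\ku,\ku)$. The two-sided bar complex is written $B(M,A,N)$. For commutative algebras these complexes are commutative dg algebras under the shuffle product.

\section{An obstruction to formality}\label{sec:obstruction}

\subsection{Equivariant jets}
Let a finite group scheme $F$ act on $Z\simeq\ku[[z_1,\dots,z_n]]$, preserving $\mm$, and let $V=\mm/\mm^2$. If $\cK\to\ku$ is an equivariant bounded flat resolution over $Z$, then
\[\ku\ot_Z\cK\longleftarrow B(\ku,Z,\cK)\longrightarrow B(Z)\]
are equivariant quasi-isomorphisms. So $B(Z)$ represents $\ku\ot_Z^{\mathbf L}\ku$, and (F) implies that $B(Z)$ is formal.

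Fix a finite-dimensional \emph{projective} $F$-module $W$. Let $\nn$ be the augmentation ideal of the symmetric algebra $S(W)$, and put $P_j=S(W)/\nn^{j+1}$. For $0<j<p$ the module $S^jW$ is a direct summand of $W^{\ot j}$. Hence
\begin{equation}\label{eq:proj}
S^jW\text{ is projective for } 0<j<p.
\end{equation}

A \emph{jet} is an equivariant local homomorphism $\varphi\colon Z\to P_{p-1}$. Given a jet, form the fibre product $E=Z\times_{P_{p-1}}P_p$, with maximal ideal $\mm_E$. It is an extension of $Z$ by the ideal $S^pW$, which is annihilated by $\mm_E$. Since $Z$ is a power series ring, the map $E\to Z$ has a section, not necessarily equivariant. Therefore $S^pW\cap\mm_E^2=0$, and $M:=\mm_E/\mm_E^2$ sits in an exact sequence of $F$-modules
\begin{equation}\label{eq:M}
0\longrightarrow S^pW\longrightarrow M\longrightarrow V\longrightarrow0.
\end{equation}
Let $o(\varphi)\in\Ext^1_F(V,S^pW)$ be its class. If $\iota\colon Z_1\to Z$ is an equivariant local homomorphism of power series rings, then $o(\varphi\iota)$ is the pullback of $o(\varphi)$ along the induced map of cotangent spaces.

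\begin{lemma}\label{lem:lift}
If $o(\varphi)=0$, then $\varphi$ lifts to an equivariant homomorphism $Z\to P_p$.
\end{lemma}

\begin{proof}
Let $\rho\colon M\to S^pW$ be an equivariant retraction. Because $\mm_E\,S^pW=0$, the map $e\mapsto e-\rho([e])$ on $\mm_E$ extends to an equivariant algebra endomorphism of $E$. It vanishes on $S^pW$, so it gives an equivariant section $Z\to E$. Compose this section with $E\to P_p$.
\end{proof}

\subsection{Formality forces jets to extend}

\begin{prop}\label{prop:obstruction}
If $B(Z)$ is formal, then $o(\varphi)=0$ for every jet $\varphi$.
\end{prop}

\begin{proof}
Enlarge the top component $S^pW$ of $P_p$ to $M$ by means of \eqref{eq:M}. This gives a graded $F$-algebra
\[P'=\ku\oplus W\oplus\dots\oplus S^{p-1}W\oplus M,\]
containing $P_p$, in which $M$ has degree $p$ and is annihilated by $P'^+$.

Given $z\in\mm$, choose $e=(z,f)\in\mm_E$ and set
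\[\psi(z)=f-[e]\in P',\]
where $[e]$ is the class of $e$ in $M$. Another choice of $e$ changes $f$ and $[e]$ by the same element of $S^pW$. So $\psi$ is well defined, and it is linear and equivariant. For $e=(z,f)$ and $e'=(z',f')$ we have $[ee']=0$, whence $\psi(zz')=ff'=\psi(z)\psi(z')$. Thus $\psi$ extends to an equivariant algebra map $Z\to P'$.

Let $B(P')_p$ be the direct summand of $B(P')$ of internal degree $p$. Its term in homological degree $1$ is $M$, and the boundaries in $M$ lie in $S^pW$. So $M\to V$ defines a chain map $\tau\colon B(P')_p\to V[1]$. By the formula for $\psi$, the composite
\[B^+(Z)\xrightarrow{\ \psi\ }B^+(P')\longrightarrow B(P')_p\xrightarrow{\ \tau\ }V[1]\]
is minus the canonical projection of $B^+(Z)$ onto its lowest homology $V[1]$. If $B(Z)$ is formal, this projection has a section in the derived category. Then so does $\tau$.

The terms of $B(P')_p$ in homological degrees $\geq2$ are sums of tensor products of modules $S^jW$ with $0<j<p$. They are projective by \eqref{eq:proj}. Hence the inclusion $M[1]\to B(P')_p$ becomes an isomorphism in the stable category, where it identifies $\tau$ with a shift of $M\to V$. Thus $M\to V$ has a section in the stable category. The connecting morphism $V\to S^pW[1]$ of \eqref{eq:M} therefore vanishes, and this morphism is $o(\varphi)$.
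\end{proof}

\begin{example}\label{ex:small}
Let $Z=\ku[[x_0,x_1,\dots,x_p]]$ and let $W$ be the span of $x_1,\dots,x_p$. Consider the following two actions.
\begin{enumerate}
\item[(a)] The group $C_p$ permutes $x_1,\dots,x_p$ cyclically, and $\sigma(x_0)=x_0+x_1\cdots x_p$.
\item[(b)] The group scheme $\alpha_p$ acts through the derivation $y$ with $y(x_1)=0$, $y(x_i)=x_{i-1}$ for $2\leq i\leq p$, and $y(x_0)=x_p^p$. One has $y^p=0$.
\end{enumerate}
In both cases $W$ is the regular module, and the assignment $x_0\mapsto0$, $x_i\mapsto x_i$ for $i\geq1$ is a jet. An equivariant lift to $P_p$ would send $x_0$ to some $f\in S^pW$.

In case (a) we would get $\sigma(f)-f=x_1\cdots x_p$. This is impossible, because the fixed monomial $x_1\cdots x_p$ has coefficient $0$ on the left. In case (b) we would get $y(f)=x_p^p$, whereas $y(f)$ lies in the ideal $(x_1,\dots,x_{p-1})$. By Lemma \ref{lem:lift} and Proposition \ref{prop:obstruction}, assertion (F) fails in both cases.
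\end{example}

\begin{remark}\label{rem:error}
The resolution $\cK\to\ku$ constructed in \cite{N} does exist. The faulty step is the definition of $\ku\ot_Z\cK\to\Lambda(V)$ as the map annihilating all generators of homological degree $\geq2$. This need not be a chain map.

To see it, take Example \ref{ex:small}(a) with $p=2$. The construction adjoins $\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_{12}$ with differentials $x_0,x_1,x_2,x_1x_2$. It then adjoins $g,g'$ to kill the cycle $\epsilon_{12}+x_1\epsilon_2$ and its conjugate $\epsilon_{12}+x_2\epsilon_1$. Now $g+g'+\epsilon_1\epsilon_2$ is a cycle, hence a boundary in $\cK$. But its image $x_1\wedge x_2$ is not zero.
\end{remark}

\begin{remark}\label{rem:safe}
If $\mm\to V$ has an equivariant section, then the Koszul complex $Z\ot\Lambda(V)$ satisfies (F). This applies when $\Sigma$ is normal in $G$, since then $\Sigma$ acts trivially on $G/\Sigma$. In particular it applies to Frobenius kernels.

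Also, $B(Z)$ is formal if $\dim V<p$, through the usual map $a_1\ot\dots\ot a_j\mapsto\frac1{j!}\,\bar a_1\wedge\dots\wedge\bar a_j$ for $j<p$. Example \ref{ex:small} has $\dim V=p+1$.
\end{remark}

\section{Embeddings in smooth groups}\label{sec:embeddings}

\subsection{Changing the embedding}
Let $\Sigma$ be a finite group scheme containing $C_p$. In this section $F=C_p$, acting on homogeneous spaces by left translation.

\begin{lemma}\label{lem:transfer}
Let $G_0$ and $G$ be smooth affine groups containing $\Sigma$, and let $Z_0$ and $Z$ be the completed local rings of $G_0/\Sigma$ and $G/\Sigma$ at the base points. Assume that the differential of $G_0\to G_0/\Sigma$ at the identity is zero. If $Z_0$ has a jet $\varphi_0$ with $o(\varphi_0)\neq0$, then $Z$ has a jet $\varphi$ with $o(\varphi)\neq0$.
\end{lemma}

\begin{proof}
Embed $\Sigma$ diagonally in $G\times G_0$, and let $Z'$ be the completed local ring of $X'=(G\times G_0)/\Sigma$ at the base point. The projection $X'\to G/\Sigma$ becomes a trivial bundle with fibre $G_0$ after the faithfully flat base change $G\to G/\Sigma$. So it is smooth, and likewise $X'\to G_0/\Sigma$ is smooth. We may thus regard the cotangent spaces $V$ of $Z$ and $V_0$ of $Z_0$ as submodules of the cotangent space $V'$ of $Z'$.

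The submodule $V$ consists of the covectors vanishing on the fibre $G_0$ of $X'\to G/\Sigma$ over the base point. The restriction of $X'\to G_0/\Sigma$ to that fibre is the quotient map, whose differential is zero. Therefore $V_0\subseteq V$.

Next we extend $\varphi_0$ to a jet $\varphi'\colon Z'\to P_{p-1}$, one order at a time. Let $0<j<p$ and suppose that an equivariant extension $Z'\to P_{j-1}$ of $\varphi_0\bmod\nn^j$ has been found. By smoothness, its lifts $Z'\to P_j$ that extend $\varphi_0\bmod\nn^{j+1}$ form a non-empty affine space under $\Hom(V'/V_0,S^jW)$. The group $C_p$ acts on this affine space. By \eqref{eq:proj} we have $H^1(C_p,\Hom(V'/V_0,S^jW))=0$, so there is a fixed point, that is, an equivariant lift.

Let $\varphi$ be the restriction of $\varphi'$ to $Z$. Then $o(\varphi)$ and $o(\varphi_0)$ are the restrictions of $o(\varphi')$ to $V$ and to $V_0$. Since $V_0\subseteq V$ and $o(\varphi_0)\neq0$, we get $o(\varphi)\neq0$.
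\end{proof}

\subsection{Proof of Theorem \ref{main:formal}}
Take $G_0=SL_p\rtimes C_p$. The $r$-th Frobenius map identifies $G_0/\Sigma$ with $SL_p$, on which $C_p$ again acts by conjugation by permutation matrices. The differential of $G_0\to G_0/\Sigma$ is zero.

Let $W$ be the regular module, with basis $(x_i)_{i\in\Z/p}$ and $\sigma(x_i)=x_{i+1}$. For a suitable generator $\sigma$, an equivariant local homomorphism $Z_0\to P_j$ is the same as a matrix $g\in SL_p(P_j)$ such that $g\equiv1\bmod\nn$ and $\sigma(g_{a,b})=g_{a+1,b+1}$. The matrix
\[g=1+\sum_{i\in\Z/p}x_iE_{i,i+1}\qquad\text{has}\qquad\det g=1+(-1)^{p-1}x_1\cdots x_p.\]
So it defines a jet $\varphi_0$.

An equivariant lift to $P_p$ would be a matrix $g+m$, where $m$ has entries in $S^pW$ and $\sigma(m_{a,b})=m_{a+1,b+1}$. In $P_p$ we have $\det(g+m)=\det g+\tr m$. Hence
\[(-1)^px_1\cdots x_p=\tr m=\sum_{j=0}^{p-1}\sigma^j(m_{1,1}).\]
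The coefficient of $x_1\cdots x_p$ on the right is $p$ times its coefficient in $m_{1,1}$, so it is zero. This contradiction and Lemma \ref{lem:lift} give $o(\varphi_0)\neq0$. The theorem now follows from Lemma \ref{lem:transfer} and Proposition \ref{prop:obstruction}. \qed

\section{A deformation class that does not lift}\label{sec:class}

\subsection{The group \texorpdfstring{$U$}{U}}
In the matrix algebra $M_p(\ku[[t]])$, let $e_i=E_{i,i}$ for $i\in\Z/p$, and let
\[\Pi=E_{1,2}+\dots+E_{p-1,p}+tE_{p,1}.\]
Then $\Pi^p=t$ and $e_i\Pi=\Pi e_{i+1}$. Let $J$ be the closed span of the elements $e_i\Pi^l$ with $l\geq1$. We think of $e_i\Pi^l$ as the path of length $l$ starting at $i$ in the cyclic quiver, and give it the degree
\[\alpha_i+\alpha_{i+1}+\dots+\alpha_{i+l-1}\in\Z^p,\]
where $(\alpha_i)_{i\in\Z/p}$ is the standard basis. Put $\delta=\sum_i\alpha_i$.

The group $\widetilde U=1+J/J^{p+1}$ is smooth, connected and unipotent. It has coordinates $x_{i,l}$, for $i\in\Z/p$ and $1\leq l\leq p$, to which we give the degrees of the corresponding paths. Conjugation by $\Pi$ defines an automorphism $\sigma$ of order $p$, which shifts the index $i$ of the coordinates and permutes the degrees cyclically.

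Since $J^{p+1}=tJ$ and $\tr J\subseteq t\ku[[t]]$, the formula
\[\det(1+a)\equiv1+d(a)\,t\pmod{t^2}\]
defines a $\sigma$-invariant homomorphism $d\colon\widetilde U\to\mathbb G_a$. Each monomial in the expansion of the determinant is a union of closed walks in the quiver. So it has degree $m\delta$ for some $m$, and it comes with the factor $t^m$. Hence $d$ is homogeneous of degree $\delta$. In $d$, each $x_{i,p}$ has coefficient $1$ and $x_{1,1}\cdots x_{p,1}$ has coefficient $(-1)^{p-1}$.

We define $U=\ker d$. It is defined over $\mathbb F_p$, as is $\sigma$. The algebra $\cO(U)$ is a graded polynomial ring on the $p^2-1$ coordinates other than $x_{p,p}$, which we rename $u_1,\dots,u_n$. We number them so that $u_i=x_{i,1}$ for $i\leq p$. When $p=2$, the action is $u_1\leftrightarrow u_2$, $u_3\mapsto u_3+u_1u_2$.

\begin{lemma}\label{lem:free}
The homogeneous component $\cO(U)_\delta$ is a free $\ku C_p$-module.
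\end{lemma}

\begin{proof}
A monomial of degree $\delta$ in the $x_{i,l}$ cuts the cycle into paths. It is determined by the set of their starting points, which can be any non-empty subset of $\Z/p$. The group $C_p$ permutes these subsets freely, except that it fixes $\Z/p$ itself, which corresponds to $x_{1,1}\cdots x_{p,1}$.

The remaining monomials therefore span a free submodule of codimension one in $\cO(\widetilde U)_\delta$. It does not contain $d$, so it maps isomorphically onto $\cO(U)_\delta=\cO(\widetilde U)_\delta/\ku d$.
\end{proof}

\subsection{The bar complex in one degree}
Put $q=p^2$ and
\[Y=\ku[u_1^q,\dots,u_n^q]\subset\cO(U),\qquad R=\cO(U)\ot_Y\ku=\cO(U_2).\]
The algebra $Y$ is stable under $\sigma$. As a $C_p$-algebra it is isomorphic to $\cO(U)$, with all degrees multiplied by $q$.

Since $R=\ku[u_1,\dots,u_n]/(u_1^q,\dots,u_n^q)$ and $q>2$, Tate's resolution \cite{T} gives
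\begin{align*}
\Tor^R(\ku,\ku)&=\Lambda(\theta_1,\dots,\theta_n)\ot\Gamma(\tau_1,\dots,\tau_n),\\
\Ext^*_R(\ku,\ku)&=\Lambda(y_1,\dots,y_n)\ot\ku[\xi_1,\dots,\xi_n].
\end{align*}
Here $\Gamma$ denotes the divided power algebra. The element $\theta_i$ has homological degree $1$ and internal degree $\deg u_i$, while $\tau_i$ has homological degree $2$ and internal degree $q\deg u_i$. The classes $y_i$ and $\xi_i$ are their duals, and we give them the same degrees. The $\xi_i$ are the cohomology operators of the deformation $\cO(U)$ of $R$ over $Y$.

A given arrow lies on $l$ paths of length $l$, for each $l\leq p$. So the sum of the degrees of a non-empty set of distinct $u_i$ is a non-zero vector with coordinates between $0$ and $p(p+1)/2<q$. Such a vector is not divisible by $q$. Consequently
\begin{equation}\label{eq:noodd}
\text{no $\theta_i$ or $y_i$ occurs in a monomial of internal degree } q\delta.
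\end{equation}
A monomial in the $\tau_i$ of degree $q\delta$ has at most $p$ factors, and only $\tau_1\cdots\tau_p$ has exactly $p$. Thus the top homology of $B(R)_{q\delta}$ is one-dimensional and lies in homological degree $2p$. It is dual to
\[\xi:=\xi_1\cdots\xi_p.\]

\begin{lemma}\label{lem:perfect}
The complex of $C_p$-modules $B(R)_{q\delta}$ is perfect.
\end{lemma}

\begin{proof}
Put $A=B(\cO(U),Y,\ku)$. There are equivariant maps of augmented dg algebras
\[R\longleftarrow A\longrightarrow B(Y)\]
that preserve the internal grading. The first is a quasi-isomorphism, because $\cO(U)$ is free over $Y$. Hence $B(R)\simeq B(A)$, and we have an equivariant map $B(A)\to B(B(Y))$.

We claim that this map is a quasi-isomorphism in internal degree $q\delta$. To check this we may forget the action. Then $A\to B(Y)$ is quasi-isomorphic to the map of Koszul algebras
\[\cO(U)\ot\Lambda(\epsilon_1,\dots,\epsilon_n)\longrightarrow\Lambda(\epsilon_1,\dots,\epsilon_n),\]
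where $\partial\epsilon_i=u_i^q$ in the source and $\epsilon_i$ corresponds to the bar element $[u_i^q]$. Over the source, $\ku$ is resolved by adjoining $\theta_i$ and divided power variables $\tau_i$, with $\partial\theta_i=u_i$ and $\partial\tau_i=\epsilon_i-u_i^{q-1}\theta_i$. Over the target it is resolved by adjoining the $\tau_i$ alone, with $\partial\tau_i=\epsilon_i$. So the induced map on $\Tor$ is the projection $\Lambda(\theta_i)\ot\Gamma(\tau_i)\to\Gamma(\tau_i)$. The claim follows from \eqref{eq:noodd}.

Now $B(B(Y))_{q\delta}$ is a bounded complex, and each of its terms is a direct sum of modules $((Y^+)^{\ot j})_{q\delta}$ with $1\leq j\leq p$. For $j=1$ this module is free by Lemma \ref{lem:free}. For $j\geq2$, the internal degrees of the $j$ factors decompose it as a direct sum indexed by the ordered partitions of $\Z/p$ into $j$ non-empty subsets. The group $C_p$ permutes these partitions freely, since it stabilizes no proper non-empty subset. So this module is free too.
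\end{proof}

\begin{prop}\label{prop:nolift}
The restriction to $R$ of any class in $\Ext^{2p}_{R\rtimes\ku C_p}(\ku,\ku)$ has zero component in internal degree $q\delta$.
\end{prop}

\begin{proof}
Such a class is a morphism $f\colon B(R)\to\ku[2p]$ in the derived category of $C_p$-modules. Its restriction to $R$ is the map that $f$ induces on homology. The summand $C=B(R)_{q\delta}$ has top homology $\ku$ in degree $2p$, so truncation gives a morphism $\ku[2p]\to C$.

If the component in question were not zero, the composite $\ku[2p]\to C\xrightarrow{f}\ku[2p]$ would be an isomorphism. By Lemma \ref{lem:perfect}, $\ku$ would then be a direct summand of a perfect complex. This is impossible, as $\ku$ has infinite projective dimension over $\ku C_p$.
\end{proof}

\subsection{Proof of Theorem \ref{main:class}}
Let $\Sigma=U_2\rtimes C_p$. The algebra $R$ is the direct factor of $\cO(\Sigma)$ that supports the trivial module. So $\Ext^*(\ku,\ku)$ is the same for $\cO(\Sigma)$ and for $R$. It is also the same for $\cO(\Sigma)\rtimes\ku C_p$ and for $R\rtimes\ku C_p$.

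\medbreak
(i) For $G=U\rtimes C_p$ we have $G/\Sigma=U/U_2$. So $Z$ is the completion of $Y$, and $A_Z=\ku[\xi_1,\dots,\xi_n]$. The subgroup $U_2$ acts trivially on $Z$, and $C_p$ permutes $\xi_1,\dots,\xi_p$ cyclically. Hence $\xi\in A_Z$ is $\Sigma$-invariant.

If $\xi$ were the restriction of a class of $D(\Sigma)$, it would be the restriction of a class of the subalgebra $\cO(\Sigma)\rtimes\ku C_p$. Since $\xi$ has internal degree $q\delta$, this contradicts Proposition \ref{prop:nolift}.

\medbreak
(ii) Let $Z$ now denote the base of the deformation $Q$. We use the following part of \cite[Theorem 5.4]{N}, whose proof requires the resolution $\cK\to\ku$ but not the formality in (F). There is an equivariant map from $\cR$ to the derived endomorphism algebra of the $\cO(\Sigma)$-module $\ku$, and the induced algebra map
\[\kappa\colon A_Z=H^*(\cR)\longrightarrow\Ext^*_R(\ku,\ku)\]
is finite.

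Let $I$ be the ideal generated by $\Ext^1_R(\ku,\ku)$. The quotient by $I$ is the polynomial ring $\ku[\xi_1,\dots,\xi_n]$. It is finite over the subalgebra generated by the linear forms in the image of $V^*$, so these forms span all linear forms. Choose $\eta\in V^*$ with $\kappa(\eta)\equiv\xi_1\bmod I$. The element
\[\zeta=\prod_{j=0}^{p-1}\sigma^j(\eta)\in A_Z\]
is $C_p$-invariant, and $\kappa(\zeta)\equiv\xi\bmod I$. By \eqref{eq:noodd}, the component of $\kappa(\zeta)$ of internal degree $q\delta$ is $\xi$.

Suppose that $\cR$ is formal. Then $\zeta$ lifts to the hypercohomology $H^{2p}(C_p,\cR)$. Its image in $\Ext^{2p}_{R\rtimes\ku C_p}(\ku,\ku)$ restricts to $\kappa(\zeta)$, contradicting Proposition \ref{prop:nolift}. \qed

\end{document}
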